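\documentclass[twocolumn,showpacs]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Dimension, area and curves of the interwoven basins\\
of the double logistic map at the edge of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The basins of two uncoupled logistic maps at the Feigenbaum parameter are labelled by a 2-adic phase difference. We prove that every basin has Hausdorff dimension strictly between $1.6$ and $1.7$, and that all integer phases share one universal dimension. At the $n$th level of resolution an integer phase occupies an area $\lambda^{n+o(n)}$ with a universal $\lambda>1/2$, exponentially more than an equal share. The phase difference of a random initial point has a singular distribution. Every basin contains uncountably many monotone curves, but smooth curves occur only for integer phases and are algebraic.
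\end{abstract}
\pacs{05.45.-a}
\maketitle

When several attractors coexist, their basins may be woven through one another on all scales. Fractal \cite{mgoy}, riddled \cite{ayyk} and intermingled \cite{kan} basins are the familiar forms. Shin \cite{shin} found a very orderly example in a pair of uncoupled logistic maps at the end of the period-doubling cascade. From computed pictures he read off a recursive carpeting rule for the basins of integer phase, and he fitted a circle and a quartic to curves in the in-phase basin. The closest rigorous result known to us is due to Bruin and Jim\'enez L\'opez \cite{bj}, building on Blokh and Lyubich \cite{bl}. For smooth interval maps, the asymptotic pairs that are not asymptotically periodic have zero area, so the in-phase basin is a null set. The adding-machine factor of such maps \cite{bh} and the dimension of the Feigenbaum attractor \cite{bot} have also been studied, but we know of no result on the dimension of the basins, the distribution of the phase, or the curves that a basin can contain.

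In this paper we prove the carpeting rule for all phases and then obtain theorems on these three matters. The only computer-assisted input is Lanford's published determination of the renormalization fixed point \cite{lan}.

The double logistic map is $(x,y)\mapsto(f(x),f(y))$, where, after an affine change of variable,
\begin{equation}
f(x)=\frac{\mu}{2}(1-x^2)-1,\qquad x\in I=[-1,1].
\end{equation}
We take $\mu=\mu_\infty=3.5699\ldots$. Put $f_0=f$, let $p_n$ be the positive fixed point of $f_n$, and set
\[
f_{n+1}(x)=-f_n(f_n(p_nx))/p_n .
\]
We use the following standard facts \cite{dmvs}. Each $f_n$ is an even unimodal map of $I$ with $f_n(\pm1)=-1$, negative Schwarzian derivative, and only repelling cycles. Thus $a_n=|f_n'(p_n)|$ and $b_n=f_n'(-1)$ exceed $1$, and the chain rule gives $b_{n+1}=a_n^2$. The interval $J_n=[-\ell_n,\ell_n]$ with $\ell_n=p_0\cdots p_{n-1}$ has period $2^n$, and the lengths of its images tend to zero uniformly as $n\to\infty$. The map
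\[
\pi(\theta)=\bigcap_n f^{\,\theta \bmod 2^n}(J_n)
\]
is a homeomorphism from the 2-adic integers $\Z_2$ onto the Feigenbaum attractor, with $f(\pi(\theta))=\pi(\theta+1)$. Finally, $f_n$ converges on a complex neighborhood of $I$ to the fixed point $g$ of this renormalization \cite{lan,ew,mcm,lyu}.

Let $\sigma_n$ be the inverse of $-f_n|_{[0,1]}$. It maps $[-p_n,1]$ onto $[p_n,1]$ and fixes $1$. Negative Schwarzian derivative makes $|f_n'|^{-1/2}$ convex, so $\sigma_n'\le1/\min(a_n,b_n)<1$ there. For $k\ge0$ define the increasing maps
\begin{equation}
\psi_{n,k}(x)=\sigma_n^k(p_nx),\qquad \psi_{n,-k}(x)=-\psi_{n,k}(-x).
\end{equation}
The images of $(-1,1)$ under $\psi_{n,k}$, $k\in\Z$, lie side by side in the order of $k$ and accumulate at $\pm1$. For $n=0$ their products are the ``primary'' rectangles of Ref.~\cite{shin}.

For a word $u=k_0\cdots k_{n-1}$ of length $|u|=n$, write
\[
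\Psi_u=\psi_{0,k_0}\circ\cdots\circ\psi_{n-1,k_{n-1}},\qquad
\tau(u)=\sum_{i<n}2^i|k_i| .
\]
We call $I_u=\Psi_u((-1,1))$ a cylinder of level $n$. Since $f_n^{|k|}(\psi_{n,k}(x))=\pm p_nx$ and $f_n$ is even, induction gives
\begin{equation}
f^{\tau(u)}(\Psi_u(x))=\pm\ell_nx .
\label{entry}
\end{equation}
A superscript $(r)$ or $g$ will mean that the construction starts from $f_r$ or from $g$. Constants $C$, and those implied by $\asymp$, are uniform in this choice.

Because $f_n\to g$, the maps $\sigma_n$ and $x\mapsto p_nx$ are uniform contractions, the functions $\log\sigma_n'$ are uniformly Lipschitz, and $\inf b_n>1$. Summing the resulting geometric series, and using $\sigma_n'(1)=1/b_n$, we obtain
\begin{equation}
\Psi_u'(x)\asymp|I_u|,\qquad |I_{uk}|\asymp b_n^{-|k|}\,|I_u|\quad(|u|=n).
\label{dist}
\end{equation}

Let $X$ be the set of points that lie in a cylinder of every level. Its points correspond bijectively to integer sequences $k_0k_1\cdots$, which we call their digits. Its complement is the countable set of cylinder endpoints, which are eventually periodic. Put
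\[
T(x)=\sum_{i\ge0}2^i|k_i|\in\Z_2,\qquad x\in X .
\]
By Eq.~(\ref{entry}), both $f^t(x)$ and $\pi(t-T(x))$ lie in the same image of $J_n$ for all large $t$. Their distance therefore tends to zero. Hence the limit set of $(x,y)$ is $\{(\pi(\theta),\pi(\theta+m)):\theta\in\Z_2\}$ exactly when $(x,y)$ belongs to
\begin{equation}
B_m=\{(x,y)\in X^2:\ T(x)-T(y)=m\}.
\end{equation}
We call $B_m$ the basin of phase $m\in\Z_2$, although these limit sets are not attractors in the sense of Milnor \cite{mil}. For an integer $m$ the condition means $y_t-x_{t+m}\to0$, so $B_m$ is the pattern $[m]$ of Ref.~\cite{shin}.

The carpeting rule follows from the identity $T^{(r)}(\psi_{r,k}(x))=|k|+2T^{(r+1)}(x)$. It reads
\begin{equation}
B_m^{(r)}=\bigcup_{k,l}(\psi_{r,k}\times\psi_{r,l})\,B^{(r+1)}_{(m-|k|+|l|)/2},
\label{rule}
\end{equation}
where the union is over those $k,l$ for which $m-|k|+|l|$ is even. For integer $m$ this is the checker pattern observed by Shin.

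Three questions remain: how thick the carpets are, how the area is shared among them, and which curves they contain. Let $S_n(m)$ be the fraction of the square covered by the level-$n$ rectangles $I_u\times I_v$ that meet $B_m$. We say that a curve \emph{lies in} $B_m$ if all but countably many of its points belong to $B_m$. The exception is unavoidable, since $I\setminus X$ is dense. Our answers are as follows.

\medskip
(A) \emph{For every $m\in\Z_2$,
\[
1.6<\dim_HB_m\le\overline{\dim}_BB_m<1.7 ,
\]
where $\overline{\dim}_B$ is the upper box dimension. Every stable set $T^{-1}(\theta)$ of $f$ has Hausdorff dimension strictly between $0.6$ and $0.7$. All basins of integer phase have the same Hausdorff dimension $D=\dim_HB_0^g$.}

\medskip
(B) \emph{There is a constant $\lambda$ with $1/2<\lambda<0.59$, determined by $g$, such that $S_n(m)^{1/n}\to\lambda$ for every integer $m$. For almost every $(x,y)$ the phase $T(x)-T(y)$ is not normal in base two. Thus a set of phases of Haar measure zero accounts for almost all of the square.}

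\medskip
(C) \emph{The graphs of uncountably many increasing homeomorphisms of $I$ lie in each $B_m$. If the graph of a $C^1$ function with nonvanishing derivative on an open interval lies in $B_m$, then $m$ is an integer, and each compact piece of the graph is contained in one of the algebraic curves
\begin{equation}
f^{N+m}(x)=f^N(y),\qquad N\ge\max(0,-m).
\label{alg}
\end{equation}
Conversely, the part of each such curve in $I^2$ lies in $B_m$.}

\medskip
For (A) and (B) we need a few numbers. Write $g(x)=G(\beta x)/\beta$ with $G(0)=1$. If $p$ is the positive fixed point of $g$, then $p=-G(1)$, and $\beta p$ is the positive fixed point of $G$. Truncating and rounding Lanford's certified Taylor coefficients \cite{lan} gives $|G-Q|<10^{-4}$ and $|G'-Q'|<5\times10^{-4}$ on $[0,1.38]$, where
\begin{align*}
Q(z)={}&1-1.5276330z^2+0.1048152z^4\\
&+0.0267057z^6-0.0035274z^8+0.0000816z^{10}\\
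&+0.0000253z^{12}-0.0000026z^{14}.
\end{align*}
Substitution gives, to the digits shown,
\[
\begin{array}{l|rr}
z&Q(z)&-Q'(z)\\ \hline
0.5492&0.54947&1.6009\\
0.5494&0.54915&1.6014\\
0.832&0.00082&2.2442\\
0.833&-0.00142&2.2461\\
1&-0.39954&2.5029\\
1.058&-0.54654&2.5636\\
1.2&-0.91717&2.6382
\end{array}
\]
The coefficients show that $-Q'$ is concave on $[0,1.38]$, and $0<-Q''(1.2)<0.13$. So $-Q'$ increases on $[0,1.2]$ and stays below $2.67$ on $[0,1.38]$.

It follows that $0.399<p<0.4$ and $0.5492<\beta p<0.5494$, so $\beta<1.38$ and $|G'(\beta p)|>1.6$. The zero of $G$ lies in $(0.832,0.833)$, and the point where $G=-\beta p$ lies beyond $1.058$. Since $|G'(\beta)|=G'(\beta p)^2>2.56$, convexity of $|G'|^{-1/2}$ gives $|G'|>2.56$ on $[1.058,\beta]$. Hence the following hold for $g$, and for $f_n$ when $n\ge n_0$, with $n_0$ large enough:
\begin{equation}
\begin{gathered}
0.399<p_n<0.4,\qquad a_n>1.6,\\
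2.24<|f_n'(\sigma_n(0))|<2.25,\\
2.56<|f_n'|<2.7\ \text{ on }[\sigma_n(p_n),1].
\end{gathered}
\label{num}
\end{equation}

We now prove (A). For $s>0$ and $j\ge0$ consider the positive operators
\[
L_{n,j}\varphi=\sum_{|k|=j}(\psi_{n,k}')^s\;\varphi\circ\psi_{n,k}.
\]
Summing over the words with prescribed absolute values $|k_i|=j_i$ gives
\begin{equation}
\sum_u\bigl[(\Psi^{(r)}_u)'\bigr]^s=L_{r+N-1,j_{N-1}}\cdots L_{r,j_0}1 .
\label{prod}
\end{equation}
This function is even, because $\Psi_{-u}(x)=-\Psi_u(-x)$. It is also convex, because $\Psi_u$ has nonnegative Schwarzian derivative, which makes $(\Psi_u')^{-1/2}$ concave and $(\Psi_u')^s$ convex.

In particular, $L_{n,1}1$ has its minimum at $0$ and its maximum at $1$. For $n\ge n_0$, Eq.~(\ref{num}) gives $\psi_{n,1}'(-1)<0.25$ and $\psi_{n,1}'(1)<0.15625$. It also places $\psi_{n,j+1}'/\psi_{n,j}'$ between $1/2.7$ and $1/2.56$ for $j\ge1$. Thus $w_j^-\le L_{n,j}1\le w_j^+$, where $w_0^-=0.399^s$, $w_0^+=0.4^s$, and for $j\ge1$,
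\begin{align*}
w_j^-&=2\,(0.399/2.25)^s\;2.7^{-s(j-1)},\\
w_j^+&=(0.25^s+0.15625^s)\;2.56^{-s(j-1)}.
\end{align*}
For $r\ge n_0$ the function (\ref{prod}) therefore lies between $\prod w^-_{j_i}$ and $\prod w^+_{j_i}$. Summing the geometric series by parity gives
\[
\begin{array}{l|cc}
&j\text{ even}&j\text{ odd}\\ \hline
\sum w_j^-,\ s=0.6&>1.13&>1.01\\
\sum w_j^+,\ s=0.7&<0.99&<0.90\\
\sum w_j^+,\ s=1&<0.588&<0.48
\end{array}
\]

Call $u$ compatible with $\theta$ if $\tau(u)\equiv\theta\pmod{2^{|u|}}$. This condition prescribes the parity of each $j_i$ in terms of the earlier ones, and nothing more. We may therefore sum over $j_{N-1},\dots,j_0$ in turn, using the table at each step. The inequalities are strict, so there are $s_+<0.7$, $s_->0.6$, $\kappa>1$ and $M<\infty$ with the following properties. For every $\theta$, summing over compatible words of length $N$,
\begin{align}
\sum|I_u|^{s_+}&\le C\kappa^{-N},\label{up}\\
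\sum_{\text{all }|k_i|\le M}|I^{(r)}_u|^{s_-}&\ge C^{-1}\kappa^{N}\qquad(r\ge n_0).\label{low}
\end{align}
In Eq.~(\ref{up}) the levels below $n_0$ contribute only a finite factor, by Eq.~(\ref{dist}). This inequality gives $\dim_HT^{-1}(\theta)\le s_+$ at once.

To bound the box dimension of $B_m$, fix a small $\varepsilon$ and let $W$ be the set of words with $|I_u|\ge\varepsilon$. These words have length at most $C\log(1/\varepsilon)$, and at most $2/\varepsilon$ of them share a length. For $x\in X$ let $u(x)$ be its longest initial word in $W$. The points with $u(x)=u$ lie in cylinders $I_{uk}$ shorter than $\varepsilon$. By Eq.~(\ref{dist}) they are within $C\varepsilon$ of an endpoint of $I_u$. Each pair $(u(x),u(y))$ thus accounts for a bounded number of $\varepsilon$-squares.

Let $(x,y)\in B_m$, $u=u(x)$ and $v=u(y)$. If $|u|\le|v|$, then $u$ is compatible with $m+\tau(v)$. For given $v$, Eq.~(\ref{up}) summed over $N$ allows at most $C\varepsilon^{-s_+}$ such words in $W$. The case $|v|\le|u|$ is symmetric. So $C\varepsilon^{-1-s_+}\log(1/\varepsilon)$ squares cover $B_m$, and $\overline{\dim}_BB_m\le1+s_+$.

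For the lower bound, use Eqs.~(\ref{dist}) and (\ref{low}) to choose $N$ such that
\[
\sum_w|I_{uw}|^{s_-}\ge|I_u|^{s_-}
\]
for every compatible $u$ with $|u|\ge n_0$. Here $w$ runs over the words of length $N$, with digits bounded by $M$, that keep $uw$ compatible. Put unit mass on one compatible cylinder of level $n_0$, and divide it repeatedly in proportion to $|I_{uw}|^{s_-}$. The limit measure is carried by $T^{-1}(\theta)$ and gives each chosen cylinder a mass at most $C|I_u|^{s_-}$.

The ratios $|I_{uw}|/|I_u|$ are bounded below. An interval of length $\varepsilon$ therefore meets a bounded number of the chosen cylinders at which the length first drops below $\varepsilon$, and its mass is at most $C\varepsilon^{s_-}$. Hence $\dim_HT^{-1}(\theta)\ge s_-$ for every $\theta$.

Marstrand's slicing theorem \cite{mar} says that almost every vertical section of a planar set $F$ has dimension at most $\max(0,\dim_HF-1)$. The section of $B_m$ over $x\in X$ is $T^{-1}(T(x)-m)$. So $\dim_HB_m\ge1+s_->1.6$.

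If $m$ is an integer, every integer phase occurs on the right of Eq.~(\ref{rule}). Therefore
\[
\dim_HB^{(r)}_m=\sup_{c\in\Z}\dim_HB_c^{(r+1)} .
\]
This number does not depend on $m$, and hence not on $r$. Call it $D$.

To identify $D$, put $\|u\|=\sum(1+|k_i|)$. The derivative $\Psi_u'(0)$ is a product of $\|u\|$ factors, each a number $p_n$ or a value of some $\sigma_n'$. The points where these values are taken are produced by uniform contractions, so for large $r$ they are uniformly close to the corresponding points for $g$. Given $\delta>0$, we thus have for large $r$ and all $u$
\begin{equation}
\Bigl|\log\bigl(|I_u^{(r)}|/|I_u^g|\bigr)\Bigr|\le C+\delta\|u\| .
\label{comp}
\end{equation}
Also $\|u\|\le C(1+|\log|I_u^g||)$, since the factors are bounded away from $1$.

The distance between points $x<x'$ of $X$ is comparable to the longest cylinder contained in $(x,x')$. Indeed, let $k<k'$ be the first digits that differ, after a common word $u$. Then $(x,x')$ consists of a part of $I_{uk}$, the cylinders between $I_{uk}$ and $I_{uk'}$, and a part of $I_{uk'}$. Each piece is covered by a run of consecutive subcylinders of one cylinder, and Eq.~(\ref{dist}) bounds its length by a constant times the longest of them inside $(x,x')$.

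Which cylinders lie between two points depends only on the digits. By Eq.~(\ref{comp}), the digit-preserving bijection $X^{(r)}\to X^g$ and its inverse are therefore H\"older, with exponent tending to $1$ as $r\to\infty$. Acting on both coordinates, this bijection carries $B_0^{(r)}$ to $B_0^g$. Hence $D=\dim_HB_0^g$, and (A) is proved.

We turn to (B), taking $x$ and $y$ independent and uniform in $I$. By Eq.~(\ref{dist}), given the first $n$ digits $u$ of $x$, the point $x'=\Psi_u^{-1}(x)$ has density $\asymp1$, and the next digit has a uniform exponential tail. Let $\nu_n$ be the law of $T\bmod2^n$. The Cauchy--Schwarz inequality and the last row of the parity table give
\begin{gather*}
S_n(m)=\sum_\theta\nu_n(\theta+m)\nu_n(\theta)\le S_n(0),\\
2^{-n}\le S_n(0)\le\max\nu_n\le C(0.588)^n .
\end{gather*}
For $g$, iterating Eq.~(\ref{rule}) gives $S^g_{n+N}(0)\le CS^g_n(0)S^g_N(0)$. So $\lambda=\lim S_n^g(0)^{1/n}$ exists and is less than $0.59$.

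For integer $m$, Eq.~(\ref{rule}) contains a copy of the in-phase basin, so
\begin{equation}
C_m^{-1}S^{(r+1)}_{n-1}(0)\le S^{(r)}_n(m)\le C\,S^{(r+1)}_{n-1}(0).
\label{step}
\end{equation}
The upper and lower limits of $S_n^{(r)}(m)^{1/n}$ are thus independent of $m$ and $r$. The exponential tails provide a constant $K$ such that $\|u\|>Kn$ has probability at most $4^{-n}$, which is negligible beside $S_n(0)$. The other rectangles have the same areas for $f_r$ and $g$ up to a factor $Ce^{2\delta Kn}$, by Eq.~(\ref{comp}). Letting $\delta\to0$ gives $S_n(m)^{1/n}\to\lambda$.

The delicate point is that $\lambda>1/2$. We show that long runs of zeros are too rare in the binary expansion of $T$. Carries are followed as in the theory of two-scale equations \cite{dl}, and an entropy deficit is extracted as for singular Bernoulli convolutions \cite{erd,gar}.

Take $s=1$ and $n\ge n_0$. For a positive even convex function $\varphi$ put $|\varphi|_*=\max(\varphi(1),1.1\varphi(0))$. Then $\varphi\le|\varphi|_*$, and
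\[
\varphi(p_n)\le0.6\varphi(0)+0.4\varphi(1)\le0.946\,|\varphi|_* .
\]
Since $\psi_{n,1}(-1)=p_n$, Eq.~(\ref{num}) gives
\begin{align*}
L_{n,1}\varphi(1)&\le(0.25\times0.946+0.15625)|\varphi|_*\le0.393\,|\varphi|_*,\\
1.1\,L_{n,1}\varphi(0)&\le1.1\,(0.8/2.24)\,|\varphi|_*\le0.393\,|\varphi|_* .
\end{align*}
For $j\ge2$ we have $L_{n,j}\varphi(1)\le w_j^+|\varphi|_*$ and $1.1L_{n,j}\varphi(0)\le0.393\,(2.56)^{1-j}|\varphi|_*$. Also $|L_{n,0}\varphi|_*\le0.4|\varphi|_*$.

Put $P_1=0.393$ and $P_j=w_j^+$ for $j\ne1$. Applying these bounds to the successive functions (\ref{prod}), we find that for $r\ge n_0$ the absolute digits $j_0,\dots,j_{N-1}$ have probability at most $1.1\prod P_{j_i}$. The geometric series give
\[
\begin{aligned}
&\textstyle\sum_iP_{2i}<0.5873,&&\textstyle\sum_i iP_{2i}<0.2210,\\
&\textstyle\sum_iP_{2i+1}<0.4662,&&\textstyle\sum_i iP_{2i+1}<0.0864 .
\end{aligned}
\]
Let $V(0)=10$ and $V(c)=c+2$ for $c\ge1$. Then for all integers $c\ge0$,
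\begin{equation}
\sum_{j\equiv c\ (\mathrm{mod}\ 2)}P_j\,V\Bigl(\frac{c+j}{2}\Bigr)\le0.496\,V(c).
\label{carry}
\end{equation}
Indeed, for $c=0,1,2$ the left side is at most $4.6$, $1.485$, $1.983$, while the right side is $4.96$, $1.488$, $1.984$. For $c\ge1$, replacing $c$ by $c+2$ adds less than $0.588$ on the left and $0.992$ on the right.

Now $c+T^{(r)}\equiv0\pmod{2^N}$ exactly when the first $N$ carries $c\mapsto(c+j_i)/2$ are all integers. Iterating Eq.~(\ref{carry}) and using $V\ge3$ yields
\[
\Pr\bigl[c+T^{(r)}\equiv0\ (\mathrm{mod}\ 2^N)\bigr]\le V(c)\,(0.496)^N .
\]
The binary digits of $T(x)$ from place $n$ onward are those of $c_n+T^{(n)}(x')$, where $c_n=\lfloor2^{-n}\tau(u)\rfloor$. Since $c_n\le\sum_{i<n}2^{i-n}|k_i|$, its mean is bounded. So for $n\ge n_0$, the $N$ binary digits starting at place $n$ all vanish with probability at most $C(0.496)^N$.

Fix $N$ so that this is below $2^{-N-1}$. Each such block is then a definite distance from uniform, and has entropy at most $N-\eta$ bits for a fixed $\eta>0$. By subadditivity, the entropy of $\nu_n$ satisfies $\mathcal H(\nu_n)\le n(1-\eta/N)+C$. Jensen's inequality gives
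\begin{equation}
S_n(0)\ge2^{-\mathcal H(\nu_n)}\ge C^{-1}\lambda_0^n,\qquad\lambda_0=2^{\eta/N-1}>\tfrac12 .
\label{excess}
\end{equation}
This holds uniformly in the starting level, and it proves $\lambda>1/2$.

For the last part of (B), let $N$ be arbitrary again. Let $\mathcal F_n$ be generated by the first $n$ digits $u=(k_i)$ and $v=(l_i)$ of $x$ and $y$, and put $d_n=\lfloor2^{-n}(\tau(u)-\tau(v))\rfloor$. The binary digits of $m=T(x)-T(y)$ from place $n$ onward are those of $d_n+T^{(n)}(x')-T^{(n)}(y')$. Let $Z_n$ be the indicator that the first $N$ of them vanish. By Eqs.~(\ref{step}) and (\ref{excess}), for each $R$ there is $\gamma_R>0$, independent of $n$ and $N$, with
\[
E(Z_n\,|\,\mathcal F_n)\ge\gamma_R\lambda_0^N\qquad\text{whenever }|d_n|\le R .
\]

We use the strong law for martingale differences with bounded second moments \cite{hh}. Since
\[
\sum_{n<t}|d_n|\le t+\sum_{i<t}(|k_i|+|l_i|),
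\]
it bounds the upper limit of the averages of $|d_n|$ almost surely by a constant. So for a suitable fixed $R$, the set of $n$ with $|d_n|\le R$ has lower density at least $1/2$. The variable $Z_n$ is $\mathcal F_{n+N}$-measurable. The same law, applied in each residue class modulo $N$, shows that the averages of $Z_n-E(Z_n|\mathcal F_n)$ tend to zero.

Thus, almost surely, a run of $N$ zeros occurs in $m$ with lower frequency at least $\gamma_R\lambda_0^N/2$. For large $N$ this exceeds $2^{-N}$, the frequency for Haar-almost every $m$. This completes the proof of (B).

Finally we consider the curves, for which no numerical estimate is needed. The occupied rectangles in Eq.~(\ref{rule}) include the diagonal chain $l=k+j$, $k\in\Z$, for every integer $j\equiv m\pmod2$. Choose one such chain, then one inside each of its rectangles, and so on. This defines an order-preserving bijection of digit sequences. It extends to an increasing homeomorphism of $I$ whose graph over $X$ is contained in $B_m$. There are uncountably many choices, which proves the first part of (C).

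The converse part is also direct. Equation (\ref{alg}) forces $y_t=x_{t+m}$ for $t\ge N$, and only countably many points of the curve lie outside $X^2$.

Now let $h$ be $C^1$ with $h'\ne0$ on an open interval, and let its graph lie in $B_m$. Since $T$ is even, we may assume $h'>0$. A point of $(-1,1)$ lies in a level-$n$ cylinder exactly when $T\bmod2^n$ is constant near it, off a countable set. Indeed, any other point separates two cylinders $I_{uk}$ and $I_{u(k+1)}$ with $|u|<n$, and $|k|$ and $|k+1|$ have opposite parity. Hence $h$ maps each cylinder $I_u$ whose closure lies in its domain onto a cylinder $I_v$ of the same level $n$.

For such a cylinder, $H=\Psi_v^{-1}\circ h\circ\Psi_u$ is a $C^1$ diffeomorphism of $I$ that preserves the ordered family of points $e_k=\psi_{n,k}(1)=\psi_{n,k+1}(-1)$. So $H(e_k)=e_{k+j}$ for some integer $j$, which we call the shift of $u$. The points $e_k$ approach $\pm1$ with asymptotic ratio $1/b_n$, and therefore
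\begin{equation}
H'(\pm1)=b_n^{\mp j}.
\label{ends}
\end{equation}

Let $j_k$ be the shift of $uk$. Apply Eq.~(\ref{ends}) at level $n+1$, where $b_{n+1}=a_n^2$, on both sides of $e_k$. Dropping the index $n$, we get
\begin{equation}
H'(e_k)=\frac{\psi'_{k+j}(1)}{\psi'_k(1)}\,a^{-2j_k}
=\frac{\psi'_{k+j+1}(-1)}{\psi'_{k+1}(-1)}\,a^{2j_{k+1}} .
\label{match}
\end{equation}
As $k\to\pm\infty$, the first fraction tends to $b_n^{\mp j}=H'(\pm1)$. Continuity of $H'$ then forces $j_k=0$ for all large $|k|$.

The relation $\sigma_n'(-p_n)=1/a_n$ gives $\psi'_{k+1}(-1)=a^{-\omega_k}\psi'_k(1)$, where $\omega_k=1$ for $k\ge0$ and $\omega_k=-1$ for $k<0$. Equation (\ref{match}) becomes
\[
2(j_k+j_{k+1})=\omega_{k+j}-\omega_k .
\]
Summing over $k$, we obtain
\begin{equation}
j=2\sum_kj_k .
\end{equation}
This holds for every cylinder whose closure lies in the domain. By induction every shift is divisible by every power of two, so all shifts vanish.

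Thus $H$ preserves all digits and is the identity, and $h=\Psi_v\circ\Psi_u^{-1}$ on $I_u$. It follows that $m=\tau(u)-\tau(v)$ is an integer. By Eq.~(\ref{entry}) and the evenness of $f$, the graph over $I_u$ satisfies Eq.~(\ref{alg}) with $N=\tau(v)+1$. This covers a neighborhood of each point of $X$ in the domain.

Any other point $\xi$ of the domain is the right endpoint of a cylinder $I_w$, of level $n$ say, and $h(\xi)$ is the right endpoint of a level-$n$ cylinder $I_{w'}$. For all large $i$, the map $h$ carries $I_{wi}$ onto $I_{w'(i+j)}$ with a fixed $j$. By what we have just shown, it equals $\Psi_{w'}\circ\sigma_n^{j}\circ\Psi_w^{-1}$ there. So $h$ is analytic on a left neighborhood of $\xi$, and Eq.~(\ref{alg}) extends from one $I_{wi}$ to that whole neighborhood. The right side of $\xi$ is treated in the same way. Equation (\ref{alg}) persists when $N$ increases, so compactness completes the proof of (C).

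No horizontal or vertical segment lies in a basin, so every regular $C^1$ arc in $B_m$ contains a graph of the kind just considered. Basins of noninteger phase therefore contain no smooth arc at all. For the in-phase basin, the curves (\ref{alg}) split according to
\[
f^N(x)-f^N(y)=\Bigl(-\frac\mu2\Bigr)^N(x-y)\prod_{i<N}\bigl[f^i(x)+f^i(y)\bigr].
\]
The factor $i=0$ is the antidiagonal. The factor $i=1$ is the circle $x^2+y^2=2-4/\mu$, and the factor $i=2$ is a quartic. These are the curves fitted in Ref.~\cite{shin}, where the coordinates are $x/2$ and $y/2$.

In this paper we have measured the interwoven basins of the double logistic map and identified their smooth curves. Each basin has dimension between $1.6$ and $1.7$, and the integer phases, each of which contains copies of all the others, have a common dimension. Although the two maps do not interact, their phase difference is singularly distributed. The proofs of (A) and (B) use only the standard facts listed at the outset, so $D$ and $\lambda$ are the same for every analytic map that shares them. We have not determined the exact values of these two constants, nor whether every noninteger phase also has dimension $D$.

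\end{document}
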